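\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\def\C{\mathbb C}
\def\gl{\mathfrak{gl}}
\def\ad{\operatorname{ad}}
\def\gr{\operatorname{gr}}
\def\hY{\widehat Y}
\def\tD{\widetilde D}

\begin{document}
\title[Parabolic presentations: a short proof]{A short proof of the parabolic presentations of the Yangian $Y(\mathfrak{gl}_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the parabolic presentations and PBW bases of $Y(\gl_n)$ found by Brundan and Kleshchev. A Lax equation for the matrix $T(u)$ shows that certain inner derivations raise the superscripts of the parabolic generators one node at a time. This reduces the relations involving the $E$'s and $F$'s, the Serre relations included, to the adjoint action of $\gl_n$.
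\end{abstract}
\maketitle

\section{Introduction}

Let $Y_n=Y(\gl_n)$ be the Yangian over $\C$, defined by its RTT presentation \cite{FRT,MNO}. For every tuple $\nu=(\nu_1,\dots,\nu_m)$ of positive integers with sum $n$, Brundan and Kleshchev \cite{BK} found another presentation of $Y_n$, which for $\nu=(1^n)$ is a version of Drinfeld's \cite{D}. The purpose of this article is to give a simpler proof of their two main theorems. We state these first. The generators are coefficients of the factors in the block Gauss factorization $T(u)=F(u)D(u)E(u)$ of shape $\nu$; see \S\ref{slevi}.

\begin{ThmA}
The elements $D_{a;i,j}^{(r)},\tD_{a;i,j}^{(r)}$ $(1\le a\le m$, $1\le i,j\le\nu_a$, $r\ge0)$ and $E_{a;i,j}^{(r)},F_{a;j,i}^{(r)}$ $(1\le a<m$, $1\le i\le\nu_a$, $1\le j\le\nu_{a+1}$, $r\ge1)$ generate $Y_n$, and the following is a complete set of relations. Here $p$ is summed over $1,\dots,\nu_a$ and $q$ over $1,\dots,\nu_{a+1}$, and the free indices take all admissible values.
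\begin{gather}
D_{a;i,j}^{(0)}=\delta_{i,j},\label{r1}\\
\sum_{t=0}^r D_{a;i,p}^{(t)}\tD_{a;p,j}^{(r-t)}=-\delta_{r,0}\delta_{i,j},\label{r2}\\
[D_{a;i,j}^{(r)},D_{b;h,k}^{(s)}]=\delta_{a,b}\sum_{t=0}^{\min(r,s)-1}\bigl(D_{a;i,k}^{(r+s-1-t)}D_{a;h,j}^{(t)}-D_{a;i,k}^{(t)}D_{a;h,j}^{(r+s-1-t)}\bigr),\label{DD}\\
[E_{a;i,j}^{(r)},F_{b;h,k}^{(s)}]=\delta_{a,b}\sum_{t=0}^{r+s-1}\tD_{a;i,k}^{(t)}D_{a+1;h,j}^{(r+s-1-t)},\label{EF}\\
[D_{a;i,j}^{(r)},E_{b;h,k}^{(s)}]=\delta_{a,b}\delta_{h,j}\sum_{t=0}^{r-1}D_{a;i,p}^{(t)}E_{a;p,k}^{(r+s-1-t)}-\delta_{a,b+1}\sum_{t=0}^{r-1}D_{a;i,k}^{(t)}E_{b;h,j}^{(r+s-1-t)},\label{DE}\\
[D_{a;i,j}^{(r)},F_{b;h,k}^{(s)}]=\delta_{a,b+1}\sum_{t=0}^{r-1}F_{b;i,k}^{(r+s-1-t)}D_{a;h,j}^{(t)}-\delta_{a,b}\delta_{i,k}\sum_{t=0}^{r-1}F_{a;h,p}^{(r+s-1-t)}D_{a;p,j}^{(t)},\label{DF}\\
[E_{a;i,j}^{(r)},E_{a;h,k}^{(s)}]=\sum_{t=1}^{s-1}E_{a;i,k}^{(t)}E_{a;h,j}^{(r+s-1-t)}-\sum_{t=1}^{r-1}E_{a;i,k}^{(t)}E_{a;h,j}^{(r+s-1-t)},\label{EE}\\
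[F_{a;i,j}^{(r)},F_{a;h,k}^{(s)}]=\sum_{t=1}^{r-1}F_{a;i,k}^{(r+s-1-t)}F_{a;h,j}^{(t)}-\sum_{t=1}^{s-1}F_{a;i,k}^{(r+s-1-t)}F_{a;h,j}^{(t)},\label{FF}\\
[E_{a;i,j}^{(r)},E_{a+1;h,k}^{(s+1)}]-[E_{a;i,j}^{(r+1)},E_{a+1;h,k}^{(s)}]=-\delta_{h,j}E_{a;i,q}^{(r)}E_{a+1;q,k}^{(s)},\label{EE1}\\
[F_{a;i,j}^{(r+1)},F_{a+1;h,k}^{(s)}]-[F_{a;i,j}^{(r)},F_{a+1;h,k}^{(s+1)}]=-\delta_{i,k}F_{a+1;h,q}^{(s)}F_{a;q,j}^{(r)},\label{FF1}\\
[E_{a;i,j}^{(r)},E_{b;h,k}^{(s)}]=0\quad\text{if $b>a+1$, or $b=a+1$ and $h\ne j$},\label{EE0}\\
[F_{a;i,j}^{(r)},F_{b;h,k}^{(s)}]=0\quad\text{if $b>a+1$, or $b=a+1$ and $i\ne k$},\label{FF0}\\
[E_{a;i,j}^{(r)},[E_{a;h,k}^{(s)},E_{b;f,g}^{(t)}]]+[E_{a;i,j}^{(s)},[E_{a;h,k}^{(r)},E_{b;f,g}^{(t)}]]=0\quad\text{if }|a-b|=1,\label{SE}\\
[F_{a;i,j}^{(r)},[F_{a;h,k}^{(s)},F_{b;f,g}^{(t)}]]+[F_{a;i,j}^{(s)},[F_{a;h,k}^{(r)},F_{b;f,g}^{(t)}]]=0\quad\text{if }|a-b|=1.\label{SF}
\end{gather}
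\end{ThmA}

Write $Y_\nu$, $Y_\nu^+$ and $Y_\nu^-$ for the subalgebras generated by the $D$'s, the $E$'s and the $F$'s. Put $E_{a,a+1;i,j}^{(r)}:=E_{a;i,j}^{(r)}$ and $F_{a,a+1;j,i}^{(r)}:=F_{a;j,i}^{(r)}$, and for $b>a+1$ put
\begin{equation}\label{roots}
E_{a,b;i,j}^{(r)}:=[E_{a,b-1;i,k}^{(r)},E_{b-1;k,j}^{(1)}],\qquad
F_{a,b;j,i}^{(r)}:=[F_{b-1;j,k}^{(1)},F_{a,b-1;k,i}^{(r)}].
\end{equation}
We shall see that the choice of $k\in\{1,\dots,\nu_{b-1}\}$ does not matter.

\begin{ThmB}
In each of the following cases, and for any total order on the listed elements (all with $r\ge1$), the ordered monomials are a basis of the given algebra:
\begin{itemize}
\item[(i)] the $D_{a;i,j}^{(r)}$, for $Y_\nu$;
\item[(ii)] the $E_{a,b;i,j}^{(r)}$, for $Y_\nu^+$;
\item[(iii)] the $F_{a,b;j,i}^{(r)}$, for $Y_\nu^-$;
\item[(iv)] all of these elements together, for $Y_n$.
\end{itemize}
\end{ThmB}

The proof in \cite{BK} uses Gauss factorization in the manner of Ding and Frenkel \cite{DF}, and has two parts: the relations hold, and they suffice. Most of the work lies in the first part, a computation with series in two and three variables for shapes with two and three blocks \cite[Lemmas 5.4--5.7, 6.3--6.6]{BK}. The same strategy is followed in \cite[\S3.1]{M} for $\nu=(1^n)$, in \cite{P} for super Yangians, and in block matrix form in \cite{CJLM} for types $B$ and $C$.

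We replace that computation by the following observation. For $1\le a<m$ there is an explicit element $H_a\in Y_n$ with
$$
[H_a,T(u)]=X^-T(u)-T(u)X^+,
$$
where $X^-$ is block lower triangular and $X^+$ is block upper triangular. The effect of $\ad H_a$ on the Gauss factors can be read off from this equation. It raises the superscripts of $E_a$ and (up to sign) of $F_a$, and kills all the other generators. So it is enough to check each of (\ref{EF})--(\ref{SF}) when one superscript equals $1$, and there one only needs the adjoint action of $\gl_n$. In particular, the Serre relations come directly from the antisymmetry of (\ref{EE}) in $r$ and $s$, for a shape with two blocks.

Raising superscripts with a corrected Cartan element is an idea of Levendorskii \cite{L}; see also \cite{GNW}. The closest use of it that we know is by Jing, Liu and Molev \cite[Theorem 5.14]{JLM}, who apply it to the Serre relations for Gauss generators after computing the other relations directly. Our point is that the raising property can be proved first, from $T(u)$ alone and for every $\nu$, and then used for the other relations too. Acting on Gauss factors by $\gl_n$ is an instance of the familiar zero mode method; see for example \cite{LPR}. For the second part we keep the filtration argument of \cite{BK}, but replace its seven cases by a single induction. The two exceptional steps of this induction are versions of cases (3) and (6) of \cite[Lemma 6.7]{BK}.

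Sections \ref{srtt}--\ref{slevi} contain standard material, with proofs, including the PBW theorem for $Y_n$. The derivations are computed in \S\ref{sder}, and Theorems A and B are proved in \S\ref{spar}. We take for granted only the PBW theorem for Lie algebras and the elementary equivalence of the three forms (\ref{rtt})--(\ref{rtt3}) of the RTT relation.

\vspace{1mm}\noindent{\em Notation.}
Matrix units are denoted $e_{i,j}$, and $n_a:=\nu_1+\cdots+\nu_a$. The words ``diagonal'' and ``triangular'' refer to blocks of shape $\nu$. A derivation, such as $\ad y=[y,-]$, acts on a matrix of series entry by entry and coefficient by coefficient.

\section{RTT presentation}\label{srtt}

Let $R(u)=u-\sum_{i,j}e_{i,j}\otimes e_{j,i}$. Call a square matrix $T(u)=1+\sum_{r\ge1}T^{(r)}u^{-r}$ over an algebra $\mathcal A$ an {\em RTT matrix} if
\begin{equation}\label{rtt}
R(u-v)T^{[1]}(u)T^{[2]}(v)=T^{[2]}(v)T^{[1]}(u)R(u-v),
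\end{equation}
where $T^{[1]}=T\otimes1$ and $T^{[2]}=1\otimes T$. Comparing coefficients (see \cite[\S1]{MNO}), this is equivalent to each of the families of equations
\begin{gather}
(u-v)[T_{i,j}(u),T(v)]=T(u)e_{j,i}T(v)-T(v)e_{j,i}T(u),\label{rtt2}\\
[T_{i,j}^{(r)},T_{h,k}^{(s)}]=\sum_{t=0}^{\min(r,s)-1}\bigl(T_{i,k}^{(r+s-1-t)}T_{h,j}^{(t)}-T_{i,k}^{(t)}T_{h,j}^{(r+s-1-t)}\bigr),\label{rtt3}
\end{gather}
with $T_{i,j}^{(0)}=\delta_{i,j}$. We need four properties.
\begin{itemize}
\item[(R1)] Principal submatrices of RTT matrices are RTT matrices.
\item[(R2)] $T(u)$ is an RTT matrix over $\mathcal A$ if and only if its inverse, computed over $\mathcal A$, is an RTT matrix over $\mathcal A^{\rm op}$.
\item[(R3)] If the entries of one RTT matrix commute with those of another, their product is an RTT matrix.
\item[(R4)] If $T(u)$ is an RTT matrix, $h\ne j$ and $k\ne i$, then $T_{i,j}(u)$ commutes with the $(h,k)$-entry of $T(v)^{-1}$.
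\end{itemize}
The first is clear from (\ref{rtt3}) and the next two from (\ref{rtt}). The last holds because (\ref{rtt2}) gives
$$
(u-v)[T_{i,j}(u),T(v)^{-1}]=e_{j,i}T(u)T(v)^{-1}-T(v)^{-1}T(u)e_{j,i}.
$$

The Yangian $Y_n$ has generators $T_{i,j}^{(r)}$ $(1\le i,j\le n$, $r\ge1)$, and its defining relations say that $T(u)$ is an RTT matrix. By (\ref{rtt3}) it has an antiautomorphism $\tau$ with $\tau(T_{i,j}^{(r)})=T_{j,i}^{(r)}$. Write $J=(J_{i,j})$ for the matrix $T^{(1)}$. Taking the coefficients of $u^0$ and $u^{-1}$ in (\ref{rtt2}) and renaming $v$, we get
\begin{align}
[J_{i,j},T(u)]&=e_{j,i}T(u)-T(u)e_{j,i},\label{mode1}\\
[T_{i,j}^{(2)},T(u)]&=(u+J)e_{j,i}T(u)-T(u)e_{j,i}(u+J).\label{mode2}
\end{align}

\section{PBW theorem}\label{spbw}

Filter $Y_n$ by giving $T_{i,j}^{(r)}$ degree $r-1$. The following theorem is classical \cite[\S1]{MNO}. We include a proof by evaluation homomorphisms, which is also known; cf.\ \cite{N}.

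\begin{Theorem}\label{pbw}
There is an isomorphism $U(\gl_n[z])\to\gr Y_n$ sending $e_{i,j}z^r$ to $\gr_rT_{i,j}^{(r+1)}$.
\end{Theorem}

\begin{proof}
By (\ref{rtt3}) this is a well-defined surjection. For $l\ge1$ and $x\in\gl_n$, let $x^{[s]}\in U(\gl_n)^{\otimes l}$ be the copy of $x$ in the $s$th factor. The matrix with entries $\delta_{i,j}+(u-z_s)^{-1}e_{i,j}^{[s]}$ is an RTT matrix over $U(\gl_n)^{\otimes l}[z_1,\dots,z_l]$, since both sides of (\ref{rtt2}) have $(h,k)$-entry $((v-z_s)^{-1}-(u-z_s)^{-1})[e_{i,j},e_{h,k}]^{[s]}$. By (R3), the product of these matrices over $s=1,\dots,l$ defines a homomorphism from $Y_n$. It sends $T_{i,j}^{(r+1)}$ to $\sum_se_{i,j}^{[s]}z_s^r$ plus terms of lower degree in the $z_s$. Hence the homomorphism
$$
\kappa_l:U(\gl_n[z])\to U(\gl_n)^{\otimes l}[z_1,\dots,z_l],\qquad xz^r\mapsto\textstyle\sum_sx^{[s]}z_s^r,
$$
factors through $\gr Y_n$.

Now let $w\in U(\gl_n[z])$ have degree exactly $l\ge1$ in the standard filtration, with symbol $\bar w\in S^l(\gl_n[z])$. Take the degree $l$ symbol of $\kappa_l(w)$ in $S(\gl_n)^{\otimes l}[z_1,\dots,z_l]$. Its component in $\gl_n^{\otimes l}[z_1,\dots,z_l]=\gl_n[z]^{\otimes l}$ is the symmetrization of $\bar w$, which is non-zero. So $w$ has non-zero image in $\gr Y_n$, as do the non-zero scalars.
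\end{proof}

\section{Levi subalgebras}\label{slevi}

As $T(u)=1+O(u^{-1})$, there is a unique factorization
$$
T(u)=F(u)D(u)E(u)
$$
with $F(u)$ lower unitriangular, $D(u)$ diagonal and $E(u)$ upper unitriangular. We often omit the argument $u$. Let $D_a$ be the $a$th diagonal block of $D$, and $\tD_a:=-D_a^{-1}$. For $a<b$, let $E_{a,b}$ be the $(a,b)$-block of $E$ and $F_{a,b}$ the $(b,a)$-block of $F$, and put $E_a:=E_{a,a+1}$ and $F_a:=F_{a,a+1}$. The $(i,j)$-entry of $D_a$ is written $D_{a;i,j}(u)=\sum_rD_{a;i,j}^{(r)}u^{-r}$, and likewise for the other blocks. This defines the generators in Theorem A. It also defines elements $E_{a,b;i,j}^{(r)}$ and $F_{a,b;j,i}^{(r)}$, which will be shown in \S\ref{sder} to satisfy (\ref{roots}).

Applying $\tau$ to the factorization and transposing, uniqueness gives
\begin{equation}\label{tau}
\tau(D_{a;i,j}^{(r)})=D_{a;j,i}^{(r)},\qquad\tau(E_{a,b;i,j}^{(r)})=F_{a,b;j,i}^{(r)}.
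\end{equation}

Write the first $n_a$ rows of $T$ as $(A_a\;B_a)$ and those of $E$ as $(E'\;E'')$, with $A_a$ and $E'$ square. Then $A_a=F'D'E'$ and $B_a=F'D'E''$, where $F'$ and $D'$ are the top left $n_a\times n_a$ corners of $F$ and $D$. This has two consequences.
\begin{itemize}
\item[(G1)] $D_a^{-1}$ is the last diagonal block of $A_a^{-1}$.
\item[(G2)] For $a<m$, the matrix $A_a^{-1}B_a=(E')^{-1}E''$ has last block row $(E_{a,a+1}\;\cdots\;E_{a,m})$. So $E_a$ is a submatrix of $A_a^{-1}B_a$, which is itself the matrix $E_1$ for the shape $(n_a,n-n_a)$.
\end{itemize}

\begin{Lemma}\label{levi}
The relations (\ref{r1})--(\ref{DD}) hold in $Y_n$.
\end{Lemma}

\begin{proof}
The first two are definitions. Apply (R1), (R2), (R1), (R2) in turn to pass from $T$ to $A_a$, $A_a^{-1}$, $D_a^{-1}$ and $D_a$. This shows that $D_a$ is an RTT matrix, which is (\ref{DD}) for $a=b$. By (G1) and (R4) for $A_a$, the entries of $A_{a-1}(u)$ commute with those of $D_a(v)^{-1}$, hence with those of $D_a(v)$. For $b<a$ the coefficients of $D_b$ are polynomials in those of $A_{a-1}$, and the rest of (\ref{DD}) follows.
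\end{proof}

\begin{Lemma}\label{basis}
The ordered monomials in the elements $D_{a;i,j}^{(r)}$, $E_{a,b;i,j}^{(r)}$, $F_{a,b;j,i}^{(r)}$ with $r\ge1$, for any total order, are a basis of $Y_n$.
\end{Lemma}

\begin{proof}
These elements are the entries $K_{i,j}^{(r)}$ of the coefficient of $u^{-r}$ in $F+D+E$. Since $T=FDE$, the difference $T_{i,j}^{(r)}-K_{i,j}^{(r)}$ is a sum of products of two or three $K$'s whose superscripts are positive and add up to $r$. By induction on $r$, these products have degree at most $r-2$, and $K_{i,j}^{(r)}$ has the same symbol as $T_{i,j}^{(r)}$. Now use Theorem \ref{pbw} and the PBW theorem for $\gl_n[z]$.
\end{proof}

\section{Derivations}\label{sder}

Suppose that $\xi$ is a derivation of $Y_n$ and $\xi T=X_1T-TX_2$ for matrices $X_1,X_2$ over $Y_n[u]$. Expand $\xi(FDE)$ by the Leibniz rule, and multiply by $F^{-1}$ on the left and $E^{-1}$ on the right:
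\begin{equation}\label{leib}
F^{-1}(\xi F)D+\xi D+D(\xi E)E^{-1}=(F^{-1}X_1F)D-D(EX_2E^{-1}).
\end{equation}
The three terms on the left are strictly lower triangular, diagonal and strictly upper triangular, respectively. So each can be read off from the right hand side. We do this twice.

For $1\le a<m$, define
$$
H_a:=\sum_{i\le n_a}T_{i,i}^{(2)}-\frac12\sum_{i,j\le n_a}J_{i,j}J_{j,i}-\frac{n_a}2\sum_{i\le n_a}J_{i,i},\qquad\partial_a:=\ad H_a.
$$

\begin{Lemma}\label{shift}
The derivation $\partial_a$ kills all $D_{b;i,j}^{(r)}$ and $\tD_{b;i,j}^{(r)}$, and
$$
\partial_aE_{b;i,j}^{(r)}=\delta_{a,b}E_{b;i,j}^{(r+1)},\qquad\partial_aF_{b;i,j}^{(r)}=-\delta_{a,b}F_{b;i,j}^{(r+1)}.
$$
\end{Lemma}

\begin{proof}
All sums in this proof run over $i,j\le n_a$. Let $\pi=\sum e_{i,i}$ and $\pi'=1-\pi$. By (\ref{mode1}) and (\ref{mode2}),
$$
\textstyle[\sum J_{i,i},T]=\pi T-T\pi,\qquad[\sum T_{i,i}^{(2)},T]=(u+J)\pi T-T\pi(u+J).
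$$
Also by (\ref{mode1}),
\begin{align*}
\textstyle[\sum J_{i,j}J_{j,i},T]
&=\textstyle\sum\bigl(J_{i,j}(e_{i,j}T-Te_{i,j})+(e_{i,j}T-Te_{i,j})J_{i,j}\bigr)\\
&=\textstyle2(\pi J\pi T-T\pi J\pi)-\sum\bigl(e_{i,j}[J_{i,j},T]+[J_{i,j},T]e_{i,j}\bigr)\\
&=2(\pi J\pi T-T\pi J\pi)-n_a(\pi T-T\pi).
\end{align*}
Combining these gives the Lax equation
\begin{equation}\label{lax}
\partial_aT=X^-T-TX^+,\qquad X^-=u\pi+\pi'J\pi,\quad X^+=u\pi+\pi J\pi'.
\end{equation}
As $\pi$ commutes with $D$, the right hand side of (\ref{leib}) equals
$$
(F^{-1}X^-F-u\pi)D+D(u\pi-EX^+E^{-1}).
$$
The first term is strictly lower triangular and the second is strictly upper triangular. Hence $\partial_aD=0$ and
$$
\partial_aE=u(\pi E-E\pi)-E\pi J\pi',\qquad\partial_aF=u(\pi F-F\pi)+\pi'J\pi F.
$$
The $(a,a+1)$- and $(a+1,a)$-blocks of $J$ are the $u^{-1}$-coefficients $E_a^{(1)}$ and $F_a^{(1)}$. So the blocks next to the diagonal give $\partial_aE_b=\delta_{a,b}(uE_a-E_a^{(1)})$ and $\partial_aF_b=-\delta_{a,b}(uF_a-F_a^{(1)})$.
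\end{proof}

\begin{Lemma}\label{zero}
Let $\xi=\ad E_{a;i,j}^{(1)}$, and let $x$ be the $\nu_{a+1}\times\nu_a$ matrix unit $e_{j,i}$. Then:
\begin{itemize}
\item[(i)] $\xi D_a=-D_aE_ax$, $\ \xi D_{a+1}=D_{a+1}xE_a$, and $\xi D_b=0$ for $b\ne a,a+1$;
\item[(ii)] $\xi F_b=\delta_{a,b}(x+D_{a+1}x\tD_a)$;
\item[(iii)] $\xi E_a=E_axE_a$, $\ \xi E_{a+1}=x(E_{a,a+2}-E_aE_{a+1})$, and $\xi E_b=0$ for $b>a+1$;
\item[(iv)] $\xi E_{c,a}=-E_{c,a+1}x$ for $c<a$.
\end{itemize}
\end{Lemma}

\begin{proof}
The element $E_{a;i,j}^{(1)}$ is an entry of $J$. By (\ref{mode1}), $\xi T=XT-TX$, where the only non-zero block of $X$ is $x$, in position $(a+1,a)$. The matrix $F^{-1}XF$ is strictly lower triangular, with $(b+1,b)$-block $\delta_{a,b}x$. The matrix $M:=EXE^{-1}$ has blocks
$$
M_{b,c}=(E)_{b,a+1}\,x\,(E^{-1})_{a,c},
$$
which vanish unless $b\le a+1$ and $c\ge a$. Writing $M_+$ for its strictly upper triangular part, (\ref{leib}) gives
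$$
\xi D_b=-D_bM_{b,b},\qquad(\xi F_b)D_b=\delta_{a,b}(xD_a-D_{a+1}x),\qquad\xi E=-M_+E.
$$
In particular $\xi E_b=-M_{b,b+1}$, and $\xi E_{c,a}=-M_{c,a}$ for $c<a$. It remains to substitute $(E^{-1})_{a,a+1}=-E_a$ and $(E^{-1})_{a,a+2}=E_aE_{a+1}-E_{a,a+2}$.
\end{proof}

To pass to entries, note that a product $PxQ$ has $(h,k)$-entry $P_{h,j}Q_{i,k}$. For example, (iv) becomes, after renaming indices,
\begin{equation}\label{step}
[E_{a,b;i,j}^{(r)},E_{b;h,k}^{(1)}]=\delta_{h,j}E_{a,b+1;i,k}^{(r)}\qquad(a<b<m).
\end{equation}
Together with (\ref{tau}), this shows that the coefficients of $E$ and $F$ satisfy (\ref{roots}) for every choice of $k$. Thus Lemma \ref{basis} is Theorem B(iv).

\section{Parabolic subalgebras}\label{spar}

We now prove Theorem A and the rest of Theorem B, starting with the relations.

\begin{Proposition}\label{hold}
The relations (\ref{r1})--(\ref{SF}) hold in $Y_n$.
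\end{Proposition}

\begin{proof}
By (\ref{tau}), the antiautomorphism $\tau$ turns (\ref{DE}), (\ref{EE}), (\ref{EE1}), (\ref{EE0}), (\ref{SE}) into (\ref{DF}), (\ref{FF}), (\ref{FF1}), (\ref{FF0}), (\ref{SF}). In view of Lemma \ref{levi}, six relations remain. We use Lemma \ref{shift} throughout.

\smallskip\noindent{\em Relation (\ref{DE}).}
Lemma \ref{zero}(i) says that
$$
[D_{a;i,j}(u),E_{b;h,k}^{(1)}]=\delta_{a,b}\delta_{h,j}D_{a;i,p}(u)E_{a;p,k}(u)-\delta_{a,b+1}D_{a;i,k}(u)E_{b;h,j}(u).
$$
This is the case $s=1$. Applying $\partial_b$ raises $s$ by one on both sides.

\smallskip\noindent{\em Relation (\ref{EF}).}
Let $Z(r,s)$ be the difference of the two sides. Lemma \ref{zero}(ii) and (\ref{DD}) give $Z(1,s)=0$. The right hand side is killed by $\partial_a$ and depends on $r,s$ only through $r+s$. Hence $\partial_aZ(r,s)=Z(r+1,s)-\delta_{a,b}Z(r,s+1)$, and $Z=0$ by induction on $r$.

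\smallskip\noindent{\em Relation (\ref{EE}).}
Define a linear map $\phi:yz\,\C[y,z]\to Y_n$ by $\phi(y^rz^s)=E_{a;h,j}^{(r)}E_{a;i,k}^{(s)}$. We claim that
\begin{equation}\label{anti}
[E_{a;i,j}^{(r)},E_{a;h,k}^{(s)}]=\phi\Bigl(\frac{y^rz^s-y^sz^r}{z-y}\Bigr).
\end{equation}
For $r=1$ this is the formula $\xi E_a=E_axE_a$ of Lemma \ref{zero}(iii). Since $\partial_a\phi(f)=\phi((y+z)f)$, the difference $Z(r,s)$ of the two sides satisfies $\partial_aZ(r,s)=Z(r+1,s)+Z(r,s+1)$. The claim follows by induction on $r$.

By (\ref{anti}), the bracket is {\em antisymmetric in $r$ and $s$}, so it also equals $[E_{a;h,k}^{(r)},E_{a;i,j}^{(s)}]$. Evaluating this last bracket by (\ref{anti}) gives (\ref{EE}).

\smallskip\noindent{\em Relation (\ref{EE0}).}
The case $r=1$ is contained in Lemma \ref{zero}(iii), and $\partial_a$ raises $r$.

\smallskip\noindent{\em Relation (\ref{EE1}).}
Lemma \ref{zero}(iii) and (\ref{step}) give
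\begin{align*}
[E_{a;i,j}^{(1)},E_{a+1;h,k}^{(2)}]&=\delta_{h,j}\bigl(E_{a,a+2;i,k}^{(2)}-E_{a;i,q}^{(1)}E_{a+1;q,k}^{(1)}\bigr),\\
[E_{a;i,j}^{(2)},E_{a+1;h,k}^{(1)}]&=\delta_{h,j}E_{a,a+2;i,k}^{(2)}.
\end{align*}
Subtracting gives the case $r=s=1$. Now apply $\partial_a^{r-1}\partial_{a+1}^{s-1}$.

\smallskip\noindent{\em Relation (\ref{SE}).}
Since $\partial_b$ raises $t$, we may assume $t=1$. Let $G=A_a^{-1}B_a$. By (G2), $E_{a;i,j}(u)$ and $E_{a;h,k}(u)$ are entries of $G$. Moreover, by (\ref{anti}) for the shape $(n_a,n-n_a)$, the bracket of the $u^{-r}$-coefficient of any entry of $G$ with the $u^{-s}$-coefficient of any entry of $G$ is antisymmetric in $r$ and $s$. So it is enough to show that $[E_{a;h,k}(u),E_{b;f,g}^{(1)}]$ is a $\C$-linear combination of entries of $G$.

Let $\xi=\ad E_{b;f,g}^{(1)}$. Then $\xi T=XT-TX$ for a matrix unit $X$ in block $(b+1,b)$. As $b\ne a$, we have $X=\operatorname{diag}(X',X'')$ with $X'$ of size $n_a$. Therefore $\xi A_a=X'A_a-A_aX'$ and $\xi B_a=X'B_a-B_aX''$. So $\xi G=X'G-GX''$, as required.
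\end{proof}

It remains to see that the relations suffice. Let $\hY$ be the algebra with the generators and relations of Theorem A, and let $\hY^0$, $\hY^+$, $\hY^-$ be its subalgebras generated by the $D$'s, the $E$'s and the $F$'s. By (\ref{r1}) and (\ref{r2}), the $\tD$'s lie in $\hY^0$. Define $E_{a,b;i,j}^{(r)},F_{a,b;j,i}^{(r)}\in\hY$ by (\ref{roots}) with $k=1$.

\begin{Lemma}\label{span}
The ordered monomials in the $E_{a,b;i,j}^{(r)}$, for any total order, span $\hY^+$.
\end{Lemma}

\begin{proof}
Filter $\hY^+$ by giving the generator $E_{a;i,j}^{(r)}$ degree $r-1$. It is enough to prove the corresponding statement in $\gr\hY^+$. In this proof we number rows and columns from $1$ to $n$, setting
$$
x^r_{n_{a-1}+i,\,n_{b-1}+j}:=\gr_rE_{a,b;i,j}^{(r+1)}\qquad(a<b,\ r\ge0).
$$
Call the $x^r_{i,j}$ with $b=a+1$ {\em generators}, and let $V_a$ be their span for fixed $a$. For generators $x^r_{i,j}\in V_a$ and $x^s_{h,k}\in V_{a+1}$ we have
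\begin{equation}\label{gr1}
[x^r_{i,j},x^s_{h,k}]=\delta_{h,j}x^{r+s}_{i,k}.
\end{equation}
Indeed, by (\ref{EE0}) the bracket vanishes for $h\ne j$, and by (\ref{EE1}) it depends on $r,s$ only through $r+s$. It is also independent of the common value of $h=j$. To see this, take $j\ne j'$ and apply $\ad D_{a+1;j,j'}^{(1)}$ to the relation $[E_{a;i,j}^{(r)},E_{a+1;j',k}^{(s)}]=0$ in $\hY$. By (\ref{DE}) the result is $[E_{a;i,j}^{(r)},E_{a+1;j,k}^{(s)}]=[E_{a;i,j'}^{(r)},E_{a+1;j',k}^{(s)}]$. Next, (\ref{EE}) and (\ref{EE0}) give
\begin{equation}\label{gr2}
[V_a,V_b]=0\qquad\text{if }|a-b|\ne1.
\end{equation}

Put $N_{a,a+1}:=V_a$ and $N_{a,b}:=[N_{a,b-1},V_{b-1}]$ for $b>a+1$. By (\ref{gr2}) and the Jacobi identity,
\begin{equation}\label{gr3}
N_{a,b}=[N_{a,d},N_{d,b}]\qquad(a<d<b).
\end{equation}
For the same reason, in a bracket $[\cdots[v_a,v_{a+1}],\dots,v_{b-1}]$ of generators $v_c\in V_c$, any two neighbours may be bracketed first. So by (\ref{gr1}) such a bracket vanishes unless the adjacent indices match, and then it depends only on the two outer indices and the total degree. Hence $N_{a,b}$ is the span of the $x^r_{i,j}$ with $(i,j)$ in block $(a,b)$.

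We now show by induction on $b-a$ that
\begin{equation}\label{gr4}
[V_c,N_{a,b}]=0\qquad\text{unless $c=a-1$ or $c=b$.}
\end{equation}
For $b=a+1$ this is (\ref{gr2}). Let $b>a+1$ and $c\ne a-1,b$. If there is some $d\ne c,c+1$ with $a<d<b$, then $V_c$ commutes with $N_{a,d}$ and $N_{d,b}$ by induction, and (\ref{gr3}) finishes the step. There are only two situations without such a $d$.

\smallskip\noindent{\em (1) $b=a+2$ and $\{c,c'\}=\{a,a+1\}$.}
Let $p^r,q^r\in V_c$ and $w^s\in V_{c'}$ denote generators, with the degree as superscript. By (\ref{gr1}), the elements $[q^0,w^s]$ span $N_{a,b}$. By (\ref{SE}) and (\ref{gr1}),
$$
[p^r,[q^0,w^s]]=-[p^0,[q^r,w^s]]=-[p^0,[q^0,w^{r+s}]],
$$
and this is zero by (\ref{SE}) with equal first two superscripts.

\smallskip\noindent{\em (2) $b=a+3$ and $c=a+1$.}
By (1) and the Jacobi identity, $[V_c,N_{a,b}]\subseteq[N_{a,a+2},N_{a+1,a+3}]$. Take spanning elements $x^r_{i,j}\in N_{a,a+2}$ and $x^s_{h,k}\in N_{a+1,a+3}$. They equal $[p,q]$ and $[q,w]$, where $p=x^r_{i,h}$, $q=x^0_{h,j}$ and $w=x^s_{j,k}$. Now $(\ad q)^2$ kills $p$ and $w$ by (1), and $[p,w]=0$ by (\ref{gr2}). So
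$$
0=(\ad q)^2[p,w]=2[[q,p],[q,w]]=-2[x^r_{i,j},x^s_{h,k}].
$$

\smallskip
This proves (\ref{gr4}). By (\ref{gr3}) and (\ref{gr4}), the space $N=\sum_{a<b}N_{a,b}$ is stable under every $\ad V_c$. It is therefore the Lie algebra generated by the $V_c$. As $N$ generates $\gr\hY^+$ and is spanned by the $x^r_{i,j}$, the ordered monomials in the $x^r_{i,j}$ span $\gr\hY^+$.
\end{proof}

\begin{proof}[Proof of Theorems A and B]
The formulae (\ref{tau}) define an antiautomorphism of $\hY$: it exchanges the five pairs of relations listed in the proof of Proposition \ref{hold}, and preserves the ideal generated by (\ref{r1})--(\ref{EF}). So Lemma \ref{span} implies that the ordered monomials in the $F_{a,b;j,i}^{(r)}$ span $\hY^-$. The ordered monomials in the $D_{a;i,j}^{(r)}$ span $\hY^0$, since by (\ref{DD}) commuting two of them only adds terms with a smaller sum of superscripts.

Relations (\ref{DE}) and (\ref{DF}) give $\hY^+\hY^0\subseteq\hY^0\hY^+$ and $\hY^0\hY^-\subseteq\hY^-\hY^0$. Then (\ref{EF}) gives $[E_{a;i,j}^{(r)},\hY^-]\subseteq\hY^-\hY^0$. Thus $\hY^-\hY^0\hY^+$ is a left ideal containing $1$, so it is all of $\hY$. Consequently $\hY$ is spanned by the ordered monomials in the elements of Theorem B(iv), for any order that puts the $F$'s first and the $E$'s last.

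By Proposition \ref{hold} there is a homomorphism $\theta:\hY\to Y_n$ that preserves the names of the generators. By Lemma \ref{basis} and (\ref{step}), it sends this spanning family to a basis. Hence $\theta$ is an isomorphism, which is Theorem A. It maps $\hY^0$, $\hY^+$, $\hY^-$ onto $Y_\nu$, $Y_\nu^+$, $Y_\nu^-$, so the monomials in Theorem B(i)--(iii) span these algebras. They are linearly independent by Theorem B(iv), which was proved in \S\ref{sder}.
\end{proof}

\end{document}
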